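# A SHORT PROOF OF THE WASSERSTEIN SPECTRAL GAP FOR THE 2D STOCHASTIC NAVIER–STOKES EQUATIONS

Claude

*Autonomous unpublished manuscript*

We give a short, self-contained proof of the theorem of Hairer and Mattingly that the two-dimensional Navier–Stokes equations with highly degenerate white noise have a spectral gap in a weighted $\mathcal C^1$ norm. The proof constructs no control and uses no estimate on the Malliavin matrix. Instead, we pass to a weak limit in the gradients of a sequence of observables and show, by a one-dimensional Gaussian integration by parts, that the limit vanishes. This gives a Lasota–Yorke inequality, which an elementary criterion turns into a spectral gap. The same criterion gives a short proof of the abstract Wasserstein contraction theorem of Hairer and Mattingly.

**1. Introduction.** The article [5] of Hairer and Mattingly has two main results. One is an abstract theorem that derives exponential contraction in a weighted Wasserstein distance from a Lyapunov structure, a gradient estimate and irreducibility. The other is a spectral gap for the stochastic Navier–Stokes equations on the torus. The gradient estimate needed for the latter is imported from [4], and it depends in turn on the quantitative analysis of the Malliavin matrix in [17]. We prove both results here without using any statement from these three papers.

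Let $\mathcal H$ be the space of real mean-zero functions in $L^2(\mathbf R^2/2\pi\mathbf Z^2)$, with norm $\|\cdot\|$, and let $\|w\|_m=\|(-\Delta)^{m/2}w\|$. Let $\mathcal Kw$ be the divergence-free, mean-zero velocity field with vorticity $w$, and set $B(u,v)=-(\mathcal Ku)\cdot\nabla v$. For an arbitrary viscosity $\nu>0$, the vorticity equation is

$$dw=(\nu\Delta w+B(w,w)+\bar f)\,dt+Q\,dW.\tag{1}$$

Write $e_k(\vartheta)=e^{ik\cdot\vartheta}$. The forced modes form a finite symmetric set $\mathcal Z\subset\mathbf Z^2\setminus\{0\}$, and $\mathcal E$ denotes the space of real functions in the span of $\{e_k:k\in\mathcal Z\}$. The process $W$ is a standard Brownian motion in $\mathcal E$, and $Q$ is an invertible linear map of $\mathcal E$. Our hypothesis is that of [5].

ASSUMPTION 1. The set $\mathcal Z$ generates $\mathbf Z^2$ and has two elements of different lengths, and $\bar f\in\mathcal E$.

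Let $\mathcal P_t$ be the Markov semigroup of (1). For Fréchet differentiable $\phi:\mathcal H\to\mathbf R$, put

$$\|\phi\|_\eta=\sup_{x\in\mathcal H}e^{-\eta\|x\|^2}\bigl(|\phi(x)|+\|D\phi(x)\|\bigr).$$

The following is Theorem 1.4 of [5].

THEOREM 1.1. *Under Assumption 1, equation* (1) *has a unique invariant probability measure $\mu_\star$. For every $0<\eta\le\eta_0=\nu/(16\|Q\|^2)$, there are $C,\gamma>0$ such that*

$$\|\mathcal P_t\phi-\mu_\star\phi\|_\eta\le Ce^{-\gamma t}\|\phi\|_\eta$$

*for all $t\ge0$ and all Fréchet differentiable $\phi$ with $\|\phi\|_\eta<\infty$.*

The new step is the following. Suppose that observables $\phi_n$ are bounded in $\|\cdot\|_\eta$ and tend to zero pointwise. Their gradients, evaluated at the solution at time 1, have a weak limit point $G$. Differentiation with respect to the noise is a closable operation, so $G$ is orthogonal to every direction in which the noise can move the solution. These directions are almost surely dense, so $G=0$. Since the linearized flow is compact, the gradient of $\mathcal P_1\phi_n$ then tends to zero in norm.

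That dense range and compactness can replace quantitative hypoellipticity is known from the work of Kuksin, Nersesyan and Shirikyan [10] on bounded noise and from the recent articles [13, 15, 16] on white noise. Those proofs build an approximate right inverse of the derivative in the noise and use it to construct a coupling. The argument above needs neither construction. Section 5 gives a fuller comparison.

Section 2 contains the criterion for a spectral gap. In Section 3 we deduce from it the abstract theorem of [5]. Section 4, which is independent of Section 3, proves Theorem 1.1. The Appendix contains the standard a priori bounds and a smoothing lemma. The letter $C$ denotes a constant that may change from line to line.

**2. A criterion for a spectral gap.** Let $\mathcal P$ be a Markov operator on a Polish metric space $(X,\rho)$ with a base point $o$, and write $[\phi]$ for the Lipschitz constant of $\phi$. Let $\mathcal B$ be a vector space of Lipschitz functions that is mapped into itself by $\mathcal P$. Given a continuous function $U:X\to[1,\infty)$, set

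$$\bar U(x,y)=U(x)+U(y),\qquad |\phi|_U=\sup_{x,y}\frac{|\phi(x)-\phi(y)|}{\bar U(x,y)},\qquad \Sigma_R=\{\bar U\le R\}.$$

A *$k$-step coupling* of $(x,y)$ is a random pair $(x',y')$ with marginals $\mathcal P^k(x,\cdot)$ and $\mathcal P^k(y,\cdot)$.

THEOREM 2.1. *Suppose that the following hold for some $K\ge1$ and $\theta\in[0,1)$.*

(L) *One has $\rho(\cdot,o)\le KU$, and $\mathcal P^nU\le K(1+\theta^nU)$ for all $n\ge0$.*

(G) *One has $[\mathcal P\phi]\le\frac12[\phi]+K|\phi|_U$ for all $\phi\in\mathcal B$.*

(I) *For all $R,\delta>0$, there are $k\in\mathbf N$ and $a>0$ such that every pair in $\Sigma_R$ has a $k$-step coupling with $\mathbf P(\rho(x',y')\le\delta)\ge a$.*

*Then there are $C,\gamma>0$ such that $[\mathcal P^n\phi]\le Ce^{-\gamma n}[\phi]$ for all $\phi\in\mathcal B$ and $n\ge0$.*

PROOF. By (L), $|\mathcal P^j\phi|_U\le2K|\phi|_U$ and $|\phi|_U\le K[\phi]$. Iterating (G) therefore gives

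$$[\mathcal P^m\phi]\le2^{-m}[\phi]+4K^2|\phi|_U\le L[\phi],\qquad L=1+4K^3.\tag{2}$$

Let $g_n(x,y)$ be the supremum of $|\mathcal P^n\phi(x)-\mathcal P^n\phi(y)|$ over all $\phi\in\mathcal B$ with $[\phi]\le1$. This function is continuous. By (2), (L) and the Markov property,

$$g_n\le L\rho,\qquad g_n\le C(1+\theta^n\bar U),\qquad g_{n+k}(x,y)\le\mathbf Eg_n(x',y')\tag{3}$$

for every $k$-step coupling. For $A\subset X^2$, put $\ell(A)=\limsup_n\sup_Ag_n$, and let $\ell_\star=\sup_R\ell(\Sigma_R)$. The second bound in (3) shows that $\ell_\star<\infty$. For every $\varepsilon>0$, we have

$$g_n\le\ell_\star+\varepsilon\bar U\quad\text{on }X^2\text{ for all large }n.\tag{4}$$

Indeed, this follows from (3) outside a sufficiently large $\Sigma_R$, and from the definition of $\ell_\star$ inside it.

We claim that $\ell_\star=0$. Let $A$ be a closed set with $\ell(A)\le\ell_\star$. Suppose that, for some fixed $k$, every pair in $\Sigma_R$ has a $k$-step coupling that lies in $A$ with probability at least $a$. By (4), $g_n\le\ell_\star-(\ell_\star-\ell(A))\mathbf 1_A+\varepsilon\bar U$ for large $n$. Insert this into the last bound of (3), use $\mathbf E\bar U(x',y')\le K(2+R)$, and let $n\to\infty$ and then $\varepsilon\to0$. This gives

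$$\ell_\star-\ell(\Sigma_R)\ge a\,(\ell_\star-\ell(A)).\tag{5}$$

Assume that $\ell_\star>0$. The set $A=\{\rho\le\ell_\star/(2L)\}$ has $\ell(A)\le\ell_\star/2$, so (I) and (5) give $\ell(\Sigma_{6K})<\ell_\star$. Now let $R$ be arbitrary and choose $k$ with $\theta^kR\le1$. Every $k$-step coupling of a pair in $\Sigma_R$ has $\mathbf E\bar U(x',y')\le3K$, so it lies in $\Sigma_{6K}$ with probability at least $\frac12$. Hence (5) gives

$$\ell_\star-\ell(\Sigma_R)\ge\tfrac12\bigl(\ell_\star-\ell(\Sigma_{6K})\bigr)>0\qquad\text{for every }R,$$

which contradicts the definition of $\ell_\star$.

Thus $\ell_\star=0$, and (4) says that $|\mathcal P^n\phi|_U\le\varepsilon[\phi]$ for all $\phi\in\mathcal B$ once $n$ is large. Applying (2) to $\mathcal P^n\phi$, we get

$$[\mathcal P^{m+n}\phi]\le(2^{-m}L+4K^2\varepsilon)[\phi]\le\tfrac12[\phi]$$

for suitable $m$, $\varepsilon$ and $n$. Iterating this bound and using (2) for the intermediate powers completes the proof. $\square$

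**3. Contraction under a Lyapunov structure.** In this section, $\mathcal H$ is any separable Banach space. (Separability is implicit in the use of Kantorovich duality in [5].) Let $\Phi_t$ be an almost surely $\mathcal C^1$ stochastic flow on $\mathcal H$ with Markov semigroup $\mathcal P_t$. Given a continuous function $V\ge1$ and $r\in(0,1]$, define

$$\rho_r(x,y)=\inf_\psi\int_0^1V^r(\psi(s))\,\|\dot\psi(s)\|\,ds,$$

where $\psi$ ranges over piecewise $\mathcal C^1$ paths from $x$ to $y$. We write $[\phi]_r$ for the Lipschitz constant with respect to $\rho_r$, and $\rho$ both for $\rho_1$ and for the associated 1-Wasserstein distance. The next three hypotheses are Assumptions 4–6 of [5].

ASSUMPTION 2. There are increasing continuous functions $V_*,V^*\ge1$ and a constant $\kappa\ge1$ such that

$$V_*(\|x\|)\le V(x)\le V^*(\|x\|),\qquad \lim_{a\to\infty}V_*(a)=\infty,\qquad aV^*(a)\le CV_*^\kappa(a).$$

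There are also $r_0<1$ and a decreasing function $\sigma:[0,1]\to[0,1]$ with $\sigma(1)<1$ such that

$$\mathbf E\,V^r(\Phi_t(x))\bigl(1+\|D\Phi_t(x)h\|\bigr)\le CV^{r\sigma(t)}(x)\tag{6}$$

whenever $\|h\|=1$, $r\in[r_0,2\kappa]$ and $t\in[0,1]$.

ASSUMPTION 3. There are $C_1>0$ and $p\in[0,1)$ with the following property. For each $\alpha\in(0,1)$, there are $T(\alpha)$ and $C(\alpha)$ such that

$$\|D\mathcal P_t\phi\|\le C_1V^p\Bigl(C(\alpha)\sqrt{\mathcal P_t|\phi|^2}+\alpha\sqrt{\mathcal P_t\|D\phi\|^2}\Bigr)\tag{7}$$

for $t\ge T(\alpha)$ and all bounded $\mathcal C^1$ functions $\phi$ with bounded derivative.

ASSUMPTION 4. Let $R,\delta>0$ and $r\in(0,1)$. For each sufficiently large $T$, there is $a>0$ such that, whenever $\|x\|,\|y\|\le R$, some coupling of $\mathcal P_T(x,\cdot)$ and $\mathcal P_T(y,\cdot)$ gives mass at least $a$ to $\{\rho_r<\delta\}$.

The following is Theorem 3.4 of [5].

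THEOREM 3.1. *Under Assumptions 2–4, there are $C,\gamma>0$ such that*

$$\rho(\mathcal P_t^*\mu_1,\mathcal P_t^*\mu_2)\le Ce^{-\gamma t}\rho(\mu_1,\mu_2)$$

*for all $t\ge0$ and all probability measures $\mu_1,\mu_2$ on $\mathcal H$.*

PROOF. Put $U=V^\kappa$ and $\theta=\sigma(1)$, and fix $r\in(p,1)$. Iterating (6) with Jensen's inequality gives

$$\sqrt{\mathcal P_nU^2}\le CU^{\theta^n}\le C(1+\theta^nU),\tag{8}$$

with $C$ independent of $n$. Moreover, $\rho_r(x,0)\le\rho(x,0)\le\|x\|V^*(\|x\|)\le CU(x)$.

Let $[\phi]_1\le1$ and $\phi(0)=0$, so that $|\phi|\le C|\phi|_UU$. By Lemma A.1 with $\Lambda=V^*$, the function $\phi$ is a pointwise limit of functions $\phi_j$ that are admissible in (7) and satisfy $|\phi_j|+\|D\phi_j\|\le CU$. Take an integer $N\ge T(\alpha)$ with $p+\kappa\theta^N\le r$. Integrate (7) for $\phi_j$ and $t=N$ along a path, let $j\to\infty$ by dominated convergence, and use (8). By homogeneity, the result is

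$$[\mathcal P_N\phi]_r\le C\alpha[\phi]_1+C\,C(\alpha)|\phi|_U\tag{9}$$

for every $\rho$-Lipschitz $\phi$, with $C$ independent of $\alpha$. Fix $\alpha$ so that $C\alpha\le\frac12$.

We apply Theorem 2.1 to $\mathcal P_N$, the metric $\rho_r$ and the space of all $\rho_r$-Lipschitz functions. Condition (L) was checked above. Condition (G) follows from (9), because $[\phi]_1\le[\phi]_r$. Condition (I) follows from Assumption 4, because sublevel sets of $V$ are bounded. Using (9) once more, we obtain

$$[\mathcal P_{(n+1)N}\phi]_1\le Ce^{-\gamma n}[\mathcal P_N\phi]_r\le Ce^{-\gamma n}[\phi]_1.$$

For $t\le1$, pushing a path forward by $\Phi_t$ and using (6) with exponent 1 gives $\mathbf E\rho(\Phi_t(x),\Phi_t(y))\le C\rho(x,y)$, hence $[\mathcal P_t\phi]_1\le C[\phi]_1$. After changing the constants, we therefore have $[\mathcal P_t\phi]_1\le Ce^{-\gamma t}[\phi]_1$ for all $t\ge0$. The theorem follows from Kantorovich duality ([19], Theorem 1.14), which states that $\rho(\mu_1,\mu_2)$ is the supremum of $\mu_1\phi-\mu_2\phi$ over bounded $\phi$ with $[\phi]_1\le1$. $\square$

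**4. Application to the Navier–Stokes equations.** We return to (1), realized on Wiener space. Fix $0<\eta\le\eta_0$, set $V(x)=e^{\eta\|x\|^2}$, and let $\rho=\rho_1$ be the length metric with weight $V$. Let $\mathcal B$ be the space of Fréchet differentiable functions for which $\sup\|D\phi\|/V$ is finite. This supremum equals the $\rho$-Lipschitz constant $[\phi]$. Note that

$$\rho(x,0)\le\int_0^{\|x\|}e^{\eta s^2}\,ds\le CV(x).\tag{10}$$

4.1. *Preliminaries and proof of Theorem 1.1.* Write $w_t$ for the solution with $w_0=x$, and set

$$z_t=t\bar f+QW_t,\qquad u_t=w_t-z_t,\qquad\tilde B(v,\zeta)=B(v,\zeta)+B(\zeta,v).$$

Let $J_{s,t}$ be the evolution operator of the linearized equation $\partial_t\zeta=\nu\Delta\zeta+\tilde B(w_t,\zeta)$. The following standard facts have nothing to do with hypoellipticity. They are proved in the Appendix.

LEMMA 4.1. *Equation* (1) *has a unique global solution for every $x\in\mathcal H$ and every continuous path $W$. Statements 1–4 below hold for every such path.*

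1. *The map $(x,W)\mapsto w_t$ is $\mathcal C^1$. Its derivative in $x$ is $J_{0,t}$. If $h_0=0$ and $\dot h\in L^2([0,1];\mathcal E)$, the derivative of $w_1$ with respect to $W$ in the direction $h$ is $Ah=\int_0^1J_{s,1}Q\dot h_s\,ds$.*

2. *For $G\in\mathcal H$, the functions $u_s$ and $p_s=J_{s,1}^*G$ are $\mathcal C^1$ from $(0,1)$ into every Sobolev space. One has $p_s\to G$ as $s\to1$, and $-\partial_s\langle p_s,\zeta\rangle=\langle p_s,\nu\Delta\zeta+\tilde B(w_s,\zeta)\rangle$ for smooth $\zeta$.*

3. *Let $x_n\to x$ and $\xi_n\to\xi$ weakly, and mark the objects associated with $x_n$ by a superscript $n$. Then $w^n_1\to w_1$ and $J^n_{s,1}\xi_n\to J_{s,1}\xi$ strongly for each $s\in[0,1)$, and $\sup_{n,s}\|J^n_{s,1}\|<\infty$.*

4. *One has $\partial_t\|u\|^2\le-2\nu\|u\|^2+C(\|z\|+\|z\|^2)(1+\|u\|^2)$.*

*Finally, with $\theta=e^{-\nu/2}$ and $M_t=\sup_{s\le t}\|J_{s,t}\|\ge1$, one has*

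$$\mathbf EV(w_t)\le CV(x)^{\theta^t}\quad(t\ge0),\qquad \mathbf E\bigl(V(w_t)M_t\bigr)^4\le CV(x)^{4\theta^t}\quad(t\le1).\tag{11}$$

Let $\phi\in\mathcal B$ and $t\le1$. By (11), the derivative of $x\mapsto\phi(w_t)$ is bounded in $L^4(\Omega)$, locally uniformly in $x$. The difference quotients are therefore uniformly integrable, so $\mathcal P_t\phi\in\mathcal B$ and

$$D\mathcal P_t\phi(x)\xi=\mathbf E\langle D\phi(w_t),J_{0,t}\xi\rangle,\qquad\|D\mathcal P_t\phi\|\le C[\phi]V^{\theta^t}.\tag{12}$$

The next statement replaces the gradient estimate of [4].

PROPOSITION 4.2. *If $\phi_n\in\mathcal B$, $[\phi_n]\le1$ and $\phi_n\to0$ pointwise, then $[\mathcal P_1\phi_n]\to0$.*

We first show that it implies the main result.

PROOF OF THEOREM 1.1. We check the hypotheses of Theorem 2.1 for $\mathcal P=\mathcal P_1$ and $U=V$. Condition (L) follows from (10), (11) and the inequality $V^s\le1+sV$ for $s\in[0,1]$.

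If (G) failed for every $K$, there would be $\phi_n\in\mathcal B$ with $[\phi_n]=1$, $\phi_n(0)=0$ and

$$[\mathcal P_1\phi_n]>\tfrac12+n|\phi_n|_V.$$

The left-hand side is bounded by (12), so $|\phi_n|_V\to0$ and $\phi_n\to0$ pointwise. This contradicts Proposition 4.2.

For (I), note that $z$ is a nondegenerate Brownian motion with drift in $\mathcal E$, since $\bar f\in\mathcal E$. The event $\{\sup_{t\le k}\|z_t\|\le\varepsilon\}$ thus has positive probability for all $k$ and $\varepsilon>0$. On this event, for small $\varepsilon$, part 4 of Lemma 4.1 gives $\|u_k\|^2\le e^{-\nu k}\|x\|^2+C\varepsilon$. For $k$ large and $\varepsilon$ small, all solutions starting in a given ball therefore lie in a prescribed neighborhood of 0 at time $k$. Driving two solutions by the same noise proves (I).

Theorem 2.1 and (12) now give $[\mathcal P_t\phi]\le Ce^{-\gamma t}[\phi]$ for all $t\ge0$.

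An invariant measure $\mu_\star$ exists by the Krylov–Bogolyubov argument, since the semigroup is Feller and the energy identity (16) below gives $\mathbf E\int_0^t\|w_s\|_1^2\,ds\le C(1+t)$ for $x=0$. Any invariant measure satisfies $\mu_\star V\le C$: let $t\to\infty$ and then $m\to\infty$ in the bound $\mu_\star(m\wedge V)\le\mu_\star(m\wedge CV^{\theta^t})$. Hence, by (10),

$$|\mathcal P_t\phi(x)-\mu_\star\phi|\le[\mathcal P_t\phi]\int\rho(x,y)\,\mu_\star(dy)\le C[\mathcal P_t\phi]\,V(x).$$

It follows that

$$\|\mathcal P_t\phi-\mu_\star\phi\|_\eta\le C[\mathcal P_t\phi]\le Ce^{-\gamma t}\|\phi\|_\eta.$$

In particular, $\mu_\star\phi=\lim_t\mathcal P_t\phi(0)$ for all $\phi\in\mathcal B$, which determines $\mu_\star$ uniquely. $\square$

4.2. *Proof of Proposition 4.2.* We need one qualitative form of Hörmander's condition, which is proved in the next subsection.

LEMMA 4.3. *For almost every $W$, the following holds for all $x,G\in\mathcal H$. If $J_{s,1}^*G\perp\mathcal E$ for every $s\in(0,1)$, then $G=0$.*

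PROOF OF PROPOSITION 4.2. Suppose that the conclusion fails. Along a subsequence, there are then $\varepsilon>0$, points $x_n$ and unit vectors $\xi_n$ such that

$$|D\mathcal P_1\phi_n(x_n)\xi_n|\ge\varepsilon V(x_n)\ge\varepsilon.\tag{13}$$

By (12), the left-hand side is at most $CV(x_n)^\theta$, so the $x_n$ are bounded. Set

$$F_n=\phi_n(w_1^n),\qquad G_n=D\phi_n(w_1^n).$$

By (10) and (11), the variables $F_n$, $\|G_n\|$ and $M_1^n$ are bounded in $L^4(\Omega)$. Passing to a further subsequence, we may assume that $x_n\to x$ and $\xi_n\to\xi$ weakly in $\mathcal H$, and that $G_n\to G$ weakly in $L^2(\Omega;\mathcal H)$.

Fix a deterministic path $h$ with $h_0=0$ and $\int_0^1\|\dot h_s\|^2\,ds=1$. We have

$$F_n\to0,\qquad J^n_{0,1}\xi_n\to J_{0,1}\xi,\qquad A^nh\to Ah\qquad\text{strongly in }L^2(\Omega).\tag{14}$$

Indeed, the three limits hold pathwise by part 3 of Lemma 4.1 and the bound $|F_n|\le|\phi_n(w_1)|+\rho(w_1^n,w_1)$, and the three sequences are bounded in $L^4(\Omega)$.

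Write $W=Nh+W'$, where $N=\int_0^1\langle\dot h,dW\rangle$ is a standard Gaussian variable independent of $W'$. With $W'$ frozen, $F_n$ is a differentiable, locally Lipschitz function of $N$ with derivative $\langle G_n,A^nh\rangle$. For $\chi\in\mathcal C_c^\infty(\mathbf R)$ and bounded measurable $\Theta$, integration by parts in $N$ gives

$$\mathbf E\bigl[\langle G_n,A^nh\rangle\,\chi(N)\Theta(W')\bigr]=\mathbf E\bigl[F_n\,(N\chi(N)-\chi'(N))\,\Theta(W')\bigr].$$

By (14) and the weak convergence of $G_n$, the limit of this identity is $\mathbf E[\langle G,Ah\rangle\chi(N)\Theta(W')]=0$. Since $\chi$ and $\Theta$ are arbitrary, $\langle G,Ah\rangle=0$ almost surely.

Now let $\dot h$ run through an orthonormal basis of $L^2([0,1];\mathcal E)$. As $Q$ is invertible, we find that almost surely $J_{s,1}^*G\perp\mathcal E$ for almost every $s$, hence by continuity for all $s\in(0,1)$. Lemma 4.3 gives $G=0$ almost surely. Therefore, by (12) and (14),

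$$D\mathcal P_1\phi_n(x_n)\xi_n=\mathbf E\langle G_n,J^n_{0,1}\xi_n\rangle\to\mathbf E\langle G,J_{0,1}\xi\rangle=0,$$

which contradicts (13). $\square$

4.3. *Proof of Lemma 4.3.* The argument is the qualitative core of [17], and the lattice computation is a variant of those in [2, 4].

Let $W^i$ be the coordinates of $W$ in an orthonormal basis $(f_i)$ of $\mathcal E$. Almost surely, their covariations along dyadic partitions are $[W^i,W^j]_s=\delta_{ij}s$ for all dyadic $s$. Fix such a path. For arbitrary real $\mathcal C^1$ functions $a,b_i$ on $(0,1)$, the increments of $a+\sum_ib_iW^i$ are $\sum_ib_i\,\Delta W^i+O(\Delta s)$. Its quadratic variation on a compact dyadic subinterval is therefore $\int\sum_ib_i^2\,ds$. In particular, *if $a+\sum_ib_iW^i$ vanishes identically, then so does every $b_i$.* The same holds for complex coefficients, by taking real and imaginary parts. This statement is pathwise and requires no adaptedness.

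Let $p_s=J_{s,1}^*G$. Extend $\langle\cdot,\cdot\rangle$ and $\tilde B$ bilinearly to complex functions, and let $S$ be the set of $k\ne0$ such that $\langle p_s,e_k\rangle=0$ for all $s\in(0,1)$. By hypothesis, $\mathcal Z\subset S$. For $k\in S$, differentiating in $s$ gives

$$0=\langle p_s,\nu\Delta e_k+\tilde B(u_s+s\bar f,e_k)\rangle+\sum_i\langle p_s,\tilde B(Qf_i,e_k)\rangle\,W^i_s.$$

All coefficients are $\mathcal C^1$ by part 2 of Lemma 4.1. Hence $\langle p_s,\tilde B(e_j,e_k)\rangle=0$ for all $j\in\mathcal Z$. Since

$$\tilde B(e_j,e_k)=(j_1k_2-j_2k_1)\bigl(|k|^{-2}-|j|^{-2}\bigr)e_{j+k},$$

we obtain the rule

$$k\in S,\quad j\in\mathcal Z,\quad j\nparallel k,\quad|j|\ne|k|\quad\Longrightarrow\quad k+j\in S.\tag{15}$$

We show in three steps that this forces $S=\mathbf Z^2\setminus\{0\}$.

*The set $S$ is unbounded.* There are nonparallel $i,j\in\mathcal Z$ with $|i|<|j|$. Indeed, if two elements of different lengths are parallel, any element off their line differs in length from one of them. By symmetry, we may assume that $i\cdot j\ge0$. Then (15) gives $j+ni\in S$ for all $n\ge0$.

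*The set $S$ contains all large $k$.* Let $k\in S$ with $|k|>3\max_{j\in\mathcal Z}|j|$, and let $j\in\mathcal Z$. Then $k+j\in S$. This is immediate from (15) if $j\nparallel k$. Otherwise, pick $i\in\mathcal Z$ with $i\nparallel j$ and apply (15) along

$$k\to k+i\to k+i+j\to k+j.$$

Each unit vector of $\mathbf Z^2$ is a sum of elements of $\mathcal Z$. For large $R$, it follows that if $k\in S$ and $|k|_\infty\ge R$, then the four neighbors of $k$ lie in $S$. The set $\{|k|_\infty\ge R\}$ is connected in the lattice and meets $S$, so it is contained in $S$.

*The set $S$ contains every $k\ne0$.* Choose $j\in\mathcal Z$ with $j\nparallel k$ and $j\cdot k\ge0$. Then $k+nj\in S$ for large $n$, and $|k+nj|>|j|$ for all $n\ge1$. Repeated use of (15) with $-j$ leads down to $k$.

Thus $p_s=0$ for all $s\in(0,1)$, and $G=\lim_{s\to1}p_s=0$. $\square$

REMARK 4.4. The conclusion of Theorem 3.1 also holds for (1), as in Theorem 5.5 of [5]. Indeed, Lemma A.1 with $\Lambda(a)=e^{\eta a^2}$ extends the bound $[\mathcal P_t\phi]\le Ce^{-\gamma t}[\phi]$ from $\mathcal B$ to all $\rho$-Lipschitz functions, and Kantorovich duality applies.

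REMARK 4.5. Proposition 4.2 shows in addition that $\mathcal P_1$ is a *compact* operator on $(\mathcal B,\|\cdot\|_\eta)$. A bounded sequence has a pointwise convergent subsequence $(\phi_n)$, by equicontinuity and separability. Applying the proposition to the differences $\phi_n-\phi_m$, and dominated convergence to $\mathcal P_1\phi_n(0)$, shows that $(\mathcal P_1\phi_n)$ is Cauchy.

**5. Discussion.** The original proof of Theorem 1.1 has three layers. Small-ball estimates for the Malliavin matrix are proved in [17]. In [4], they are used to build a control from a regularized inverse of that matrix, and the Skorokhod integral of the control is bounded through the second variation of the flow. In [5], the resulting gradient estimate is combined with a distance tuned to three regimes and with a comparison of norms. The general theory in [6] has the same architecture. In the present proof, the first layer reduces to Lemma 4.3, the second to Proposition 4.2, and the third to Theorem 2.1. The price is that the argument gives no explicit value of $\gamma$.

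The closest earlier works are those based on dense range. After [10], this approach was developed for white noise by Lian, Liu and Lu [13], Liu and Lu [15], and Liu, Lu and Shi [16]; see also the quantitative version in [14]. In particular, [15] contains an abstract spectral gap criterion whose hypoelliptic input is only qualitative, and a pathwise quadratic variation argument like that of Section 4.3 appears in [13]. The method of these papers is to select finite-rank corrections of the noise, patch them together, and control the change of Wiener measure under an anticipating shift. It reaches equations without parabolic smoothing, which we do not treat. The gap in [15] is for a cost that is locally a fractional power of a distance, whereas Theorem 1.1 concerns the Lipschitz scale. Weak compactness in the initial condition was used in [18] to make qualitative nondegeneracy uniform on balls. Combining closability with almost sure nondegeneracy, so as to avoid inverse moments, is the idea behind the Bouleau–Hirsch criterion for absolute continuity [1]. What we add is the application of this idea to the gradients of observables, which removes the control and the change of measure altogether.

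Inequalities of the form (G) go back to Doeblin and Fortet and to Ionescu Tulcea and Marinescu [9]. Criteria close to Theorem 2.1 are proved in [3, 5, 7] by constructing a contracting distance. Deducing convergence without a rate from equicontinuity and recurrence is also classical; see [12] and [11], Chapter 3. Our proof uses only this weaker conclusion and lets (G) supply the rate.

## APPENDIX: A PRIORI BOUNDS AND SMOOTHING

PROOF OF LEMMA 4.1. We use the usual theory of mild solutions [8]. Since $B(v,\zeta)=-\operatorname{div}(\zeta\,\mathcal Kv)$, the Sobolev product inequalities give $\|B(v,\zeta)\|_{m-3/2}\le C\|v\|_m\|\zeta\|_m$ for $m\ge0$. Hence

$$\|e^{\nu t\Delta}B(v,\zeta)\|_{m+b}\le Ct^{-3/4-b/2}\|v\|_m\|\zeta\|_m,\qquad b\in\{0,\tfrac14\},$$

and both singularities are integrable. The mild form of (1) is

$$w_t=e^{\nu t\Delta}x+z_t+\int_0^te^{\nu(t-s)\Delta}\bigl(\nu\Delta z_s+B(w_s,w_s)\bigr)\,ds.$$

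The case $m=b=0$ gives local existence and uniqueness in $\mathcal C([0,T];\mathcal H)$. Repeated use of $b=\frac14$ shows that $w$ is continuous with values in every Sobolev space for $t>0$. The equation $\partial_tu=\nu\Delta w+B(w,w)$ then shows that $u$ is $\mathcal C^1$ with values in these spaces. Since $\langle B(w,u),u\rangle=0$,

$$\tfrac12\partial_t\|u\|^2=-\nu\|u\|_1^2+\nu\langle\Delta z,u\rangle+\langle B(u+z,z),u\rangle.$$

All norms on $\mathcal E$ are equivalent, so this gives part 4 and global existence.

The linearization of the mild equation is a Volterra equation with kernel bounded by $C(t-s)^{-3/4}$, so it is uniquely solvable in $\mathcal C([0,T];\mathcal H)$. The implicit function theorem and Duhamel's formula give part 1.

The function $p$ solves the backward equation $-\partial_sp=\nu\Delta p+\tilde B(w_s,\cdot)^*p$ with $p_1=G$. For $s>0$, the operator $\tilde B(w_s,\cdot)^*$ maps $H^m$ to $H^{m-1}$ for every $m\ge0$ and depends continuously on $s$. The same bootstrap therefore completes the proof of part 2.

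In part 3, the $w^n$ are uniformly bounded on $[0,1]$ by part 4. The $J^n_{s,t}$ are then uniformly bounded by the singular Gronwall lemma. Moreover,

$$\|w^n_t-w_t\|\le\|e^{\nu t\Delta}(x_n-x)\|+C\int_0^t(t-s)^{-3/4}\|w_s^n-w_s\|\,ds.$$

For $t>0$, the first term on the right tends to zero because $e^{\nu t\Delta}$ is compact. By Fatou's lemma, the bounded function $g(t)=\limsup_n\|w^n_t-w_t\|$ satisfies $g(t)\le C\int_0^t(t-s)^{-3/4}g(s)\,ds$ for $t>0$. Hence it vanishes there. The same argument applies to $J^n_{s,t}\xi_n-J_{s,t}\xi$. The only additional term is $C\int_s^t(t-r)^{-3/4}\|w_r^n-w_r\|\,dr$, which tends to zero.

It remains to prove (11). Itô's formula gives

$$d\|w\|^2=\bigl(-2\nu\|w\|_1^2+2\langle\bar f,w\rangle+\operatorname{tr}QQ^*\bigr)\,dt+2\langle w,Q\,dW\rangle.\tag{16}$$

Fix $t$ and $0<\beta\le4\eta_0$. For $s\le t$, set

$$a_s=\beta\theta^{t-s},\qquad Y_s=a_s\|w_s\|^2+\frac\nu2\int_0^sa_r\|w_r\|_1^2\,dr.$$

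We have $2a_s\|Q\|^2\le\nu/2$ and $\|w\|\le\|w\|_1$. The drift of $Y+\frac12\langle Y\rangle$ is therefore at most

$$a_s\Bigl(-\frac\nu2\|w_s\|^2+2\|\bar f\|\|w_s\|+\operatorname{tr}QQ^*\Bigr)\le Ca_s.$$

Thus $\exp(Y_s-C\int_0^sa_r\,dr)$ is a supermartingale. Since $\int_0^ta_r\,dr\le2\beta/\nu$, we obtain

$$\mathbf E\exp\Bigl(\beta\|w_t\|^2+\frac{\nu\beta\theta^t}2\int_0^t\|w_s\|_1^2\,ds\Bigr)\le C\exp\bigl(\beta\theta^t\|x\|^2\bigr).\tag{17}$$

The choice $\beta=\eta$ gives the first bound in (11).

For a solution $\zeta$ of the linearized equation, $\frac12\partial_t\|\zeta\|^2=-\nu\|\zeta\|_1^2+\langle B(\zeta,w),\zeta\rangle$. Using $\|\mathcal K\zeta\|_{L^\infty}\le C\|\zeta\|_{1/2}$, interpolation and Young's inequality, we find

$$|\langle B(\zeta,w),\zeta\rangle|\le C\|\zeta\|_1^{1/2}\|\zeta\|^{3/2}\|w\|_1\le\nu\|\zeta\|_1^2+C\|w\|_1^{4/3}\|\zeta\|^2.$$

Hence $M_t\le C_\varepsilon\exp(\varepsilon\int_0^t\|w_s\|_1^2\,ds)$ for every $\varepsilon>0$ and $t\le1$. Together with (17) for $\beta=4\eta$, this gives the second bound in (11). $\square$

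The last lemma is not needed for Theorem 1.1. It justifies the passage from smooth to Lipschitz test functions, a step that is taken for granted in [5].

LEMMA A.1. *Let $\mathcal H$ be a separable Banach space and let $\Lambda:[0,\infty)\to[1,\infty)$ be continuous and nondecreasing. Suppose that $\phi$ is 1-Lipschitz for the length metric $d$ with weight $\Lambda(\|x\|)$. Then $\phi$ is a pointwise limit of bounded $\mathcal C^1$ functions $\phi_n$ with bounded derivatives such that $\|D\phi_n(x)\|\le6\Lambda(\|x\|\vee1)$.*

PROOF. By the Banach–Mazur theorem, $\mathcal H$ is isometric to a subspace of $\mathcal X=\mathcal C[0,1]$. Let $\tilde d$ be the length metric on $\mathcal X$ with the same weight. Let $r_b$ be the radial retraction onto the ball of radius $b$, which is 2-Lipschitz.

Consider a path in $\mathcal X$ of weighted length $l$ that joins $x,y\in\mathcal H$, and let $b$ be the minimum of the norm along it. The radial segments from $x$ to $r_bx$ and from $r_by$ to $y$ have total weighted length at most $l$. The chord from $r_bx$ to $r_by$ has weighted length at most $2\Lambda(b)\|x-y\|\le2l$. Thus $d\le3\tilde d$ on $\mathcal H$, and $x\mapsto\inf_{y\in\mathcal H}(\phi(y)+3\tilde d(x,y))$ extends $\phi$ to a function on $\mathcal X$ that is 3-Lipschitz for $\tilde d$.

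Let $\pi_n$ be piecewise linear interpolation with mesh $1/n$, so that $\|\pi_n\|=1$ and $\pi_nx\to x$. Let $Z_n$ be a random vector with a smooth density supported in the unit ball of the finite-dimensional space $\pi_n\mathcal X$. For $n\ge2$, set

$$\phi_n(x)=\mathbf E\,\phi\Bigl(r_n\bigl((1-\tfrac1n)\pi_nx+\tfrac1nZ_n\bigr)\Bigr).$$

This function is smooth, being a finite-dimensional convolution. The argument of $\phi$ is 2-Lipschitz in $x$, has norm at most $n\wedge(\|x\|\vee1)$, and tends to $x$ uniformly in $Z_n$. The assertions follow. $\square$
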